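\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{myremarks}[theorem]{Remarks}
\newenvironment{remarks}
  {\begin{myremarks}\leavevmode
   \begin{enumerate}[label=(\roman*),wide,itemsep=.4ex]}
  {\end{enumerate}\end{myremarks}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
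\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Breakdown of the Fermi liquid in the half-filled Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We bound from below the damping of one-particle excitations in the ground
  state of the half-filled Hubbard model on the square lattice. The bound holds
  for every repulsion $U>0$ and on every low energy scale. It has the form
  expected for a marginal Fermi liquid, up to a screening factor controlled by
  the local spin fluctuations. As a consequence, Landau quasi-particles and the
  Korringa law exclude each other, so that the ground state is not a Fermi
  liquid at any coupling. In arbitrary dimension we also prove a
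  non-perturbative lower bound on the Stoner enhancement. Non-Fermi-liquid
  behaviour had been established by Afchain, Magnen and Rivasseau [Ann.\ Henri
  Poincar\'e \textbf{6}, 449--483, 2005] for weak coupling and above an
  exponentially small temperature.
\end{abstract}

\maketitle

%
\section{Introduction}

Landau's theory of Fermi liquids describes an interacting metal at low energies
in terms of long-lived quasi-particles. It fixes the infrared behaviour of the
two simplest correlation functions. For momenta $k$ close to the Fermi surface,
the Green function is dominated by a pole,
\begin{equation}\label{pole}
  \widehat G(k,\omega) = \frac{\zeta(k)}{\xi(k)-\i\omega}
  + \Oh\big(|\omega|^{\alpha-1}\big)
\end{equation}
with a residue $\zeta(k)>0$ and some $\alpha>0$. The spectral measure $\mu$ of
the spin at a single lattice site is that of weakly coupled particle-hole pairs,
\begin{equation}\label{korringa}
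  \mu([0,E]) = \Oh(E^{2}),
\end{equation}
up to logarithms caused by van Hove singularities. This is the zero-temperature
form of the Korringa law \cite{Kor50}.

The half-filled Hubbard model on the square lattice is the standard example in
which this picture should fail for every repulsion $U>0$. Its free Fermi surface
is a square, and opposite sides are perfectly nested. Perturbation theory
produces a damping rate which is linear in the energy \cite{VR90}, as in a
marginal Fermi liquid, and a divergent Stoner series for the staggered
susceptibility. Numerical studies find an antiferromagnetic insulator down to
the smallest accessible couplings \cite{Hir85,Sch15}. Grossman and Berg
\cite{GB23} argued that no model in the known sign-problem-free classes has a
stable Fermi liquid ground state. They assume an effective low-energy action,
apply the one-loop renormalisation group to it, and leave open the case of a
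vanishing effective interaction.

Mathematical results cover the two ends of the parameter range. Weakly
interacting fermions in two dimensions are known to form Fermi liquids for
various curved Fermi surfaces \cite{DR00,FKT04,BGM06}. At half filling, Afchain,
Magnen and Rivasseau \cite{Riv02,AMR05a,AMR05b} constructed the model at inverse
temperatures $\beta$ with $|U|\ln^{2}\beta\le\text{const}$. They showed that a
second derivative of the self-energy is unbounded in this region, which violates
Salmhofer's criterion for a Fermi liquid \cite{Sal98}. Their expansion reaches
neither the ground state nor intermediate couplings. For large $U$, recent work
treats the charge gap \cite{Gro26} and N\'eel order \cite{Neel26}. For all $U>0$
one knows the spin of the ground state \cite{Lie89}, upper bounds on the charge
and on-site pairing susceptibilities \cite{KK90}, the sign of the spin
correlations \cite{SQT94} and the absence of superconducting order \cite{Fau26}.
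These all-coupling results are also true for the free Fermi gas, or become void
for it. As far as we know, a Fermi liquid ground state has not been excluded for
any small or intermediate $U$.

In this paper we exclude it for all $U>0$: the ground state cannot obey both
\eqref{pole} and \eqref{korringa}. This follows from an inequality between the
two correlation functions which requires no assumption on the state. We do not
determine which phase replaces the Fermi liquid. In particular, a gap and
N\'eel order at weak coupling remain open.

The proof starts from the positivity of the auxiliary-field representation
\cite{Hir85,Lie89}. It makes a certain Umklapp amplitude equal to the second
moment of the field-dependent Green function, compare \cite{Wei83,GB23}. The new
step is a strictly positive lower bound on this moment. By spin rotation
invariance, the covariance of the Green function with the auxiliary field is
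itself a square, so it cannot be cancelled by vertex corrections. The
Cauchy--Schwarz inequality, used as in the Cram\'er--Rao bound, then keeps the
Umklapp amplitude away from zero. In a Fermi liquid, however, the amplitude would
be small, because it is made of four operators that almost annihilate the ground
state.

Section~\ref{sec:main} contains the statements. They are derived in
Section~\ref{sec:proofs} from two lemmas, which we prove in
Sections~\ref{sec:gram} and~\ref{sec:LR}. The Appendix shows that our hypothesis
on quasi-particles follows from the usual one on the self-energy.

%
\section{Main results}\label{sec:main}

Let $\Lambda_{L}:=(\Z/L\Z)^{d}$ with $L\ge4$ even. On the fermionic Fock space
over $\Lambda_{L}\times\{\up,\dn\}$ we consider
\begin{equation}\label{ham}
  H := -\sum_{|x-y|=1}\sum_{\sigma} c_{x\sigma}^{*}c_{y\sigma}
  + U\sum_{x}\big(n_{x\up}-\tfrac12\big)\big(n_{x\dn}-\tfrac12\big),
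  \qquad U>0,
\end{equation}
where $n_{x\sigma}:=c_{x\sigma}^{*}c_{x\sigma}$ and $|\cdot|$ is the graph
distance. We set $\eps_{x}:=(-1)^{x_{1}+\dots+x_{d}}$. The Hamiltonian is
invariant under lattice symmetries, spin rotations, complex conjugation in the
occupation number basis and the particle-hole transformation
$c_{x\sigma}\mapsto\eps_{x}c_{x\sigma}^{*}$. Its Gibbs state
$\langle\,\cdot\,\rangle:=\ZZ^{-1}\tr(\e^{-\beta H}\,\cdot\,)$ therefore has one
electron per site. By $\beta=\infty$ we mean the limit $\beta\to\infty$ at fixed
$L$. We write $O(\tau):=\e^{\tau H}O\e^{-\tau H}$ and
\[
  c_{x}:=c_{x\up}, \qquad m_{x}:=n_{x\up}-n_{x\dn}.
\]

First let $d=2$ and $\beta=\infty$. The spectral theorem provides positive
measures $A_{L}^{\pm}$ on $(\R/2\pi\Z)^{2}\times[0,\infty[$, supported on the
momenta of the finite torus, and $\mu_{L}$ on $[0,\infty[$ such that
\begin{equation}\label{measures}
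\begin{gathered}
  \langle c_{x}(\tau)c_{0}^{*}\rangle
    = \int \e^{\i k\cdot x-\tau E}\,\d A_{L}^{+}(k,E),\qquad
  \langle c_{0}^{*}(\tau)c_{x}\rangle
    = \int \e^{\i k\cdot x-\tau E}\,\d A_{L}^{-}(k,E),\\
  \langle m_{0}(\tau)m_{0}\rangle = \int\e^{-\tau E}\,\d\mu_{L}(E)
\end{gathered}
\end{equation}
for $\tau\ge0$. Their masses are at most one, and their first moments in $E$ are
bounded by $\|[H,c_{0}]\|$ and $\|[H,m_{0}]\|$, uniformly in $L$. Hence they
converge weakly along subsequences. We fix an arbitrary such subsequence and
call the limits $A^{\pm}$ and $\mu$. The $k$-marginal of $A^{+}+A^{-}$ is
$(2\pi)^{-2}\d k$. Disintegration gives the particle and hole spectral functions
$A^{\pm}(k,\d E)$, whose sum is a probability measure for a.e.\ $k$, and the
non-increasing functions
\begin{equation}
  \tau\mapsto G^{\pm}(k,\tau):=\int\e^{-\tau E}A^{\pm}(k,\d E).
\end{equation}

One side of the free Fermi surface is the segment $0<k_{1}<\pi$, $p=0$, where
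\[
  p := k_{1}+k_{2}-\pi .
\]
Small positive values of $p$ lie outside the Fermi sea. Given a non-empty open
interval $J\subseteq{]0,\pi[}$ and a scale $R\ge1$, we introduce the strip
$D_{R}:=\{k: k_{1}\in J,\ 1\le Rp\le 2\}$, the \emph{particle and hole weights}
\begin{equation}\label{weights}
  w_{+}(R):=\essinf_{k\in D_{R}}G^{+}(k,2R),\qquad
  w_{-}(R):=\esssup_{k\in D_{R}}\frac1{2R}\int_{0}^{2R}\!\d\tau\,G^{-}(k,\tau),
\end{equation}
and the \emph{Anderson integral}
\begin{equation}\label{AI}
  \I(R):=\int\frac{\d\mu(E)}{(E+1/R)^{2}} .
\end{equation}
Our main result says that low-energy particles outside the Fermi sea are always
accompanied by low-energy holes at the same momenta.

\begin{theorem}\label{thm:main}
  There is a constant $K<\infty$, which depends only on $J$, such that
  \begin{equation}\label{main}
    \sqrt{w_{-}(R)}\ \ge\ \frac1K\,\frac{U\,w_{+}(R)^{4}}{1+U+U\,\I(R)}
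  \end{equation}
  for every $U>0$ and every $R\ge1$.
\end{theorem}

\begin{remarks}
\item The theorem is derived from Proposition~\ref{prop:packet}, which holds in
  finite volume, in every dimension and also at positive temperature.
\item If quasi-particles of energy $E$ have the width $\Gamma(E)$, then
  $w_{-}(R)$ is formally of order $R\,\Gamma(1/R)$. Thus \eqref{main} is a
  rigorous version of $\Gamma(E)\gtrsim U_{\mathrm{eff}}^{2}E$ with a screened
  coupling $U_{\mathrm{eff}}=U/(1+U+U\I)$. Before screening sets in, this has
  the same order in $U$ and $E$ as the prediction of second-order perturbation
  theory \cite{VR90}.
\item The integral \eqref{AI} is the one that governs the orthogonality
  catastrophe \cite{And67} for a weak magnetic field at the origin, cut off at
  the energy $1/R$. In a metal it grows logarithmically.
\item The line $p=0$ keeps its meaning for $U>0$. The particle-hole
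  transformation and the exchange of $k_{1}$ and $k_{2}$ show that the
  reflection in this line interchanges $A^{+}$ and $A^{-}$.
\end{remarks}

\noindent
We now formulate weak versions of \eqref{pole} and \eqref{korringa}.

\begin{definition}\label{def:FL}
  The ground state is a \emph{Fermi liquid} if it has the following two
  properties.
  \begin{enumerate}[label=\textup{(FL\arabic*)},leftmargin=3.5em]
  \item\label{FL1} There are an interval $J$ as above, constants
    $p_{0},\zeta_{0},M>0$ and an exponent $\alpha\in{]0,1[}$ such that
    \[
      G^{+}(k,4/p)\ge\zeta_{0}\qquad\text{and}\qquad
      G^{-}(k,\tau)\le M\tau^{-\alpha}\quad\text{for all }\tau>0
    \]
    for a.e.\ $k$ with $k_{1}\in J$ and $0<p<p_{0}$.
  \item\label{FL2} For every $\delta>0$ we have $\mu([0,E])=\Oh(E^{2-\delta})$
    as $E\downarrow0$.
  \end{enumerate}
\end{definition}

\begin{corollary}\label{cor:FL}
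  Let $U>0$. If \ref{FL1} holds, then
  \begin{equation}\label{superlog}
    \liminf_{R\to\infty}R^{-\alpha/2}\,\I(R)>0,
  \end{equation}
  and \ref{FL2} fails. Thus the ground state of the half-filled Hubbard model on
  the square lattice is not a Fermi liquid for any $U>0$.
\end{corollary}

\begin{remarks}
\item For $U=0$ both properties hold. In that case $G^{-}$ vanishes outside the
  Fermi sea, and the logarithmic van Hove singularity gives
  $\mu([0,E])=\Oh(E^{2}\ln^{2}E)$.
\item Property \ref{FL1} is only required on an arbitrarily short piece of the
  Fermi surface, which may avoid the van Hove points. We deduce it from
  \eqref{pole} in the Appendix.
\item Salmhofer's criterion, which is disproved in \cite{AMR05b}, asks for a
  twice differentiable self-energy at weak coupling and positive temperature.
  Corollary~\ref{cor:FL} concerns the ground state at any coupling, and any
  H\"older gain $\alpha>0$ over a linear damping rate is enough for it. On the
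  other hand, it involves \ref{FL2}. We do not rule out a non-Fermi liquid in
  which quasi-particles coexist with spin fluctuations as singular as in
  \eqref{superlog}.
\item The transformation $c_{x\dn}\mapsto\eps_{x}c_{x\dn}^{*}$ reverses the sign
  of $U$. So the results also hold for the attractive model at half filling,
  with $|U|$ in place of $U$ and $n_{x\up}+n_{x\dn}-1$ in place of $m_{x}$.
\end{remarks}

\noindent
Theorem~\ref{thm:main} exploits that the Fermi surface is flat. Our second
theorem does not, and it applies to every dimension $d$. Let $\beta<\infty$ and
$\X:=\Lambda_{L}\times[0,\beta]$, equipped with the product of counting and
Lebesgue measure. For $X=(x,\tau)\in\X$ we write $c(X):=c_{x}(\tau)$,
$c^{*}(X):=c_{x}^{*}(\tau)$ and so on. The letters $y,z$ denote the spatial
components of $Y,Z\in\X$, and $\T$ is the time ordering, including fermionic
signs. We put
\begin{equation}
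  G(X,Y):=\langle\T\,c(X)c^{*}(Y)\rangle,\qquad
  C(X,Y):=\langle\T\,m(X)m(Y)\rangle .
\end{equation}
The \emph{staggered susceptibility} and the \emph{particle-hole bubble} of the
interacting Green function are
\begin{equation}
  \chi:=\frac12\int_{\X}\d X\,\eps_{x}C(X,0),\qquad
  B:=\int_{\X}\d X\,G(X,0)^{2}.
\end{equation}
We also need the form factor
$\gamma(X):=B^{-1}\int_{\X}\d Y\,G(Y,X)G(Y,0)\in[-1,1]$.

\begin{theorem}\label{thm:stoner}
  For all $d$, $L$, $U>0$ and $\beta<\infty$ we have
  \begin{equation}\label{stoner}
    \chi\ \ge\ B+\frac{U B^{2}}{1+U\int_{\X}\d X\,|C(X,0)|\,\gamma(X)^{2}} .
  \end{equation}
\end{theorem}

\noindent
Let $\chi_{\loc}:=\int_{0}^{\beta}\d\tau\,\langle m_{0}(\tau)m_{0}\rangle$ be
the local susceptibility.

\begin{corollary}\label{cor:stoner}
  Fix $d$ and $U>0$. Assume that along a sequence $(L_{j},\beta_{j})$ we have
  $B\to\infty$, $\chi_{\loc}=\oh(B)$ and
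  \begin{equation}\label{formfactor}
    \lim_{r\to\infty}\ \limsup_{j\to\infty}\ \sup_{|x|>r,\,\tau}
    |\gamma(x,\tau)|=0 .
  \end{equation}
  Then the Stoner enhancement factor $\chi/B$ tends to infinity.
\end{corollary}

\begin{remarks}
\item For fixed $L$ and $\beta$, the two sides of \eqref{stoner} agree up to
  $\Oh(U^{2})$. The weaker bound $\chi\ge B$ is the analogue of Weingarten's
  inequalities \cite{Wei83}.
\item Landau's theory predicts all three assumptions of
  Corollary~\ref{cor:stoner} for a curved Fermi surface: $B$ grows like
  $\ln\beta$, $\chi_{\loc}$ is bounded, and $\gamma$ is governed by the Fourier
  transform of a measure on the Fermi surface. For a stable Fermi liquid it also
  predicts $\chi=\Oh(B)$, see \cite{Sha94,GB23}. The corollary shows that these
  four properties are incompatible. This includes the case of a vanishing
  effective interaction, which was left open in \cite{GB23}.
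\end{remarks}

%
\section{Proof of Theorems \ref{thm:main} and \ref{thm:stoner}}
\label{sec:proofs}

Both theorems rest on a representation of correlation functions as scalar
products. Let $b_{x}:=\eps_{x}c_{x\dn}^{*}$. Scalar products $(\cdot,\cdot)$ are
antilinear in the first argument.

\begin{lemma}\label{lem:gram}
  Let $\beta<\infty$. There are a Hilbert space, a unit vector $\Psi_{0}$, a
  bounded measurable family of vectors $\Psi(X,Y)$ and vectors $\Phi(h)$, indexed
  by real-valued $h\in L^{2}(\X)$, such that almost everywhere
  \begin{align}
    \big(\Psi_{0},\Psi(X,Y)\big) &= G(X,Y), \label{g1}\\
    \big(\Psi(X,Y),\Psi(X',Y')\big)
      &= \langle\T\,c(X)c^{*}(Y)\,b(X')b^{*}(Y')\rangle, \label{g2}\\
    \|\Psi(X,Y)\|^{2} &= \tfrac12\,\eps_{x}\eps_{y}\,C(X,Y). \label{g3}
  \end{align}
  Moreover, $\Phi(h)$ is orthogonal to $\Psi_{0}$ and obeys
  \begin{align}
    \|\Phi(h)\|^{2} &= \|h\|_{2}^{2}
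      + U\int\d Z\,\d Z'\,h(Z)C(Z,Z')h(Z'), \label{g4}\\
    \big(\Phi(h),\Psi(X,Y)\big) &= -\sqrt U\,\eps_{y}\int\d Z\,\eps_{z}h(Z)\,
      \big(\Psi(X,Z),\Psi(Y,Z)\big). \label{g5}
  \end{align}
  All these scalar products are real.
\end{lemma}

\noindent
We postpone the proof to Section~\ref{sec:gram}. The decisive feature is that
the integrand in \eqref{g5} contains a positive definite kernel in $X$ and $Y$.

For $f\in\ell^{2}(\Lambda_{L})$ let
$c_{\sigma}(f):=\sum_{x}\overline{f(x)}\,c_{x\sigma}$ and
$c_{\sigma}^{*}(f):=c_{\sigma}(f)^{*}$. As before we omit the index $\up$, and a
second argument stands for imaginary time.

\begin{proposition}\label{prop:packet}
  Let $R>0$, $\beta\in[2R,\infty]$ and $\|f\|_{2}=1$. Define
  \begin{gather*}
    w_{+}(f):=\min_{0\le\tau\le2R}\langle c(f,\tau)c^{*}(f)\rangle,\qquad
    w_{-}(f):=\frac1{2R}\int_{0}^{2R}\!\d\tau\,\langle c^{*}(f,\tau)c(f)\rangle,\\
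    \chi(f):=2\sum_{x,y}|f(x)f(y)|\int_{0}^{R}\!\d\tau\,
      |\langle m_{x}(\tau)m_{y}\rangle| .
  \end{gather*}
  Then
  \begin{equation}\label{packet}
    2\sqrt{w_{-}(f)}\ \ge\ \frac{R}{\|f\|_{1}^{2}}\;
    \frac{U\,w_{+}(f)^{4}}{1+U\chi(f)} .
  \end{equation}
\end{proposition}

\begin{proof}
  It suffices to treat $\beta<\infty$, because the two-point functions converge
  uniformly on $[0,2R]$ as $\beta\to\infty$. We will show that the squared norm
  of
  \[
    \Theta:=\frac1{R^{2}}\int_{R}^{2R}\!\d s\int_{R}^{2R}\!\d t\,
    \sum_{x,y}f(x)\,\eps_{y}\overline{f(y)}\;\Psi\big((x,s),(y,t)\big)
  \]
  lies between the two sides of \eqref{packet}.

  We begin with the lower bound. Choose
  $h(z,\tau):=-\eps_{z}|f(z)|\,1_{[0,R]}(\tau)$. Then \eqref{g4} gives
  \begin{equation}\label{phinorm}
    \|\Phi(h)\|^{2}\le R\big(1+U\chi(f)\big),
  \end{equation}
  and \eqref{g5} gives
  \begin{equation}\label{square}
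    \big(\Phi(h),\Theta\big)=\sqrt U\int_{0}^{R}\!\d\tau\sum_{z}|f(z)|\,
    \|\Theta_{(z,\tau)}\|^{2},
  \end{equation}
  where
  $\Theta_{Z}:=R^{-1}\int_{R}^{2R}\d s\sum_{x}\overline{f(x)}\,\Psi((x,s),Z)$.
  For $0\le\tau\le R$ we infer from \eqref{g1} that
  \[
    \sum_{z}f(z)\big(\Psi_{0},\Theta_{(z,\tau)}\big)
    =\frac1R\int_{R}^{2R}\!\d s\,\langle c(f,s-\tau)c^{*}(f)\rangle
    \ge w_{+}(f)\ge0 .
  \]
  By the Cauchy--Schwarz inequality,
  $w_{+}(f)^{2}\le\|f\|_{1}\sum_{z}|f(z)|\,\|\Theta_{(z,\tau)}\|^{2}$. Hence
  \eqref{square} is at least $\sqrt U R\,w_{+}(f)^{2}/\|f\|_{1}$. Together with
  \eqref{phinorm}, this shows that
  $\|\Theta\|^{2}\ge|(\Phi(h),\Theta)|^{2}/\|\Phi(h)\|^{2}$ is at least the
  right-hand side of \eqref{packet}.

  For the upper bound we use \eqref{g2} and the definition of $b$ to write
  \begin{equation}\label{umklapp}
    \|\Theta\|^{2}=\frac1{R^{4}}\int_{[R,2R]^{4}}\!\d^{4}s\,
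    \big\langle\T\,c_{\up}(f,s_{1})\,c_{\up}^{*}(\eps f,s_{2})\,
    c_{\dn}^{*}(\eps f,s_{3})\,c_{\dn}(f,s_{4})\big\rangle .
  \end{equation}
  Let $O$ be any of the four operators $c_{\sigma}(f)$ and
  $c_{\sigma}^{*}(\eps f)$. It has norm one, and
  \begin{equation}\label{same}
    \langle O^{*}(\tau)O\rangle=\langle c^{*}(f,\tau)c(f)\rangle=:g(\tau)\ge0 .
  \end{equation}
  Indeed, the particle-hole transformation composed with complex conjugation
  maps $c_{\sigma}(f)$ to $c_{\sigma}^{*}(\eps f)$, and the spin flip is a
  symmetry as well.

  Label the four operators as $O_{1},\dots,O_{4}$ in the order of increasing
  time, and let $u_{1},u_{2},u_{3}$ be the consecutive time differences. Their
  sum is at most $R\le\beta/2$. The integrand in \eqref{umklapp} equals
  $\pm\ZZ^{-1}\tr(PQ)$ with
  \[
    P:=\e^{-(\beta/2-u_{2}-u_{3})H}O_{4}\,\e^{-u_{3}H}O_{3}\,\e^{-u_{2}H}O_{2},
    \qquad
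    Q:=\e^{-u_{1}H}O_{1}\,\e^{-(\beta/2-u_{1})H}.
  \]
  H\"older's inequality for Schatten norms and
  $\|\e^{-uH}\|_{\beta/u}=\ZZ^{u/\beta}$ yield $\|P\|_{2}^{2}\le\ZZ$, while
  $\|Q\|_{2}^{2}=\ZZ\,g(2u_{1})$ by \eqref{same}. So the integrand is bounded in
  modulus by $g(2u_{1})^{1/2}$. The distance $u_{1}$ between the two smallest of
  four independent uniform points in $[R,2R]$ has the density
  $4R^{-1}(1-u/R)^{3}\le4/R$ on $[0,R]$. Jensen's inequality now gives
  \[
    \|\Theta\|^{2}\le\Big(\frac4R\int_{0}^{R}\!\d u\,g(2u)\Big)^{1/2}
    =2\sqrt{w_{-}(f)} . \qedhere
  \]
\end{proof}

\noindent
In order to pass from $\chi(f)$ to the Anderson integral, we estimate spin
correlations at different sites by those at a single site. The proof is given in
Section~\ref{sec:LR}.

\begin{lemma}\label{lem:LR}
  Let $d=2$ and $\beta=\infty$. There are constants $K,\kappa\in{]0,\infty[}$,
  independent of $L$ and $U$, such that for all $x\in\Lambda_{L}$ and $\tau\ge0$
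  \begin{equation}\label{LRbound}
    |\langle m_{x}(\tau)m_{0}\rangle|
    \le K\int\frac{\d\mu_{L}(E)}{(1+rE)^{3}}+K\e^{-\kappa r},
    \qquad r:=1+|x|+\tau .
  \end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The constants $K$ in this proof may change from line to line, but they depend
  only on $J$. Fix $u\in C_{c}^{\infty}(J)$ and $v\in C_{c}^{\infty}(]1,2[)$ with
  $\|u\|_{2}^{2}=\|v\|_{2}^{2}=2\pi$. Let $f\in\ell^{2}(\Z^{2})$ have the Fourier
  transform
  \[
    \widehat f(k):=\sum_{x}f(x)\e^{-\i k\cdot x}=\sqrt R\,u(k_{1})\,v(Rp).
  \]
  It is supported in $D_{R}$, and $\|f\|_{2}=1$. Since
  $k\cdot x=k_{1}(x_{1}-x_{2})+(\pi+p)x_{2}$, we have
  \[
    f(x)=R^{-1/2}(-1)^{x_{2}}\,\check u(x_{1}-x_{2})\,\check v(x_{2}/R)
  \]
  with the Schwartz function $\check u(t):=(2\pi)^{-1}\int\d s\,u(s)\e^{\i st}$
  and likewise $\check v$. Thus $f$ is concentrated in a tube of length $R$ and
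  bounded width. This is where the flatness of the Fermi surface enters. In
  particular,
  \begin{equation}\label{tube}
    \|f\|_{1}^{2}\le KR,\qquad
    q(n):=\sum_{x,y:\,x_{2}-y_{2}=n}|f(x)f(y)|\le\frac{K}{(1+|n|/R)^{2}} .
  \end{equation}

  The periodisation $\sum_{z\in\Z^{2}}f(\,\cdot+Lz)$ has the Fourier
  coefficients $\widehat f(k)$ at the momenta of $\Lambda_{L}$. Its
  $\ell^{2}$-norm tends to one, and its $\ell^{1}$-norm is at most $\|f\|_{1}$.
  We apply Proposition~\ref{prop:packet} with $\beta=\infty$ to the normalised
  periodisation $f_{L}$ and let $L\to\infty$ along our subsequence. By
  \eqref{measures} and weak convergence,
  \begin{equation}\label{wlimit}
  \begin{aligned}
    \lim_{L} w_{+}(f_{L})
      &=\int\frac{\d k}{(2\pi)^{2}}\,|\widehat f(k)|^{2}\,G^{+}(k,2R)
      \ge w_{+}(R),\\
    \lim_{L} w_{-}(f_{L})
      &=\int\frac{\d k}{(2\pi)^{2}}\,|\widehat f(k)|^{2}\,
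      \frac1{2R}\int_{0}^{2R}\!\d\tau\,G^{-}(k,\tau)\le w_{-}(R).
  \end{aligned}
  \end{equation}
  Next we use Lemma~\ref{lem:LR} and $|x-y|\ge|x_{2}-y_{2}|$. Fatou's lemma
  applies to the upper limit because $|\langle m_{x}(\tau)m_{y}\rangle|\le1$ and
  $f\in\ell^{1}(\Z^{2})$. It gives
  \[
    \limsup_{L}\chi(f_{L})\le K+K\int\d\mu(E)\sum_{n\in\Z}q(n)
    \int_{0}^{R}\frac{\d\tau}{\big(1+(1+|n|+\tau)E\big)^{3}} .
  \]
  By \eqref{tube}, the sum over $n$ is at most $R\sum_{n}q(n)\le KR^{2}$. It is
  also at most
  \[
    K\int_{0}^{\infty}\!\d s\int_{0}^{\infty}\!\d\tau\,
    \big(1+(s+\tau)E\big)^{-3}=\frac{K}{2E^{2}} .
  \]
  As $\min\{R^{2},E^{-2}\}\le4(E+1/R)^{-2}$, we arrive at
  \begin{equation}\label{chilimit}
    \limsup_{L}\chi(f_{L})\le K\big(1+\I(R)\big).
  \end{equation}
  The theorem follows by inserting \eqref{tube}, \eqref{wlimit} and
  \eqref{chilimit} into \eqref{packet}.
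\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FL}]
  Assume \ref{FL1} and let $R>\max\{1,2/p_{0}\}$. On $D_{R}$ we have
  $2R\le4/p$, so that $w_{+}(R)\ge\zeta_{0}$ by monotonicity of $G^{+}$.
  Furthermore, $w_{-}(R)\le M(2R)^{-\alpha}/(1-\alpha)$. Now \eqref{main}
  implies \eqref{superlog}. On the other hand, \ref{FL2} would imply
  \[
    \I(R)=2\int_{0}^{\infty}\!\d E\,\frac{\mu([0,E])}{(E+1/R)^{3}}=\Oh(R^{\delta})
  \]
  for every $\delta\in{]0,1[}$. This contradicts \eqref{superlog} when
  $\delta<\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoner}]
  Let $\Psi^{\perp}(X,Y):=\Psi(X,Y)-G(X,Y)\Psi_{0}$. The functions $G^{2}$ and
  $C$ are invariant under translations of $\X$, taken periodically in time.
  Hence \eqref{g1} and \eqref{g3} give
  \begin{equation}\label{s1}
    \int\d X\,\d Y\,\|\Psi^{\perp}(X,Y)\|^{2}=|\X|\,(\chi-B).
  \end{equation}
  We test with $h_{XY}(Z):=-\eps_{y}\eps_{z}\,G(X,Z)G(Y,Z)$. Since
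  $\Phi(h_{XY})$ is orthogonal to $\Psi_{0}$, we obtain from \eqref{g5}
  \begin{equation}\label{s2}
  \begin{aligned}
    \int\d X\,\d Y\,\big(\Phi(h_{XY}),\Psi^{\perp}(X,Y)\big)
    &=\sqrt U\int\d Z\,\Big\|\int\d X\,G(X,Z)\Psi(X,Z)\Big\|^{2}\\
    &\ge\sqrt U\,|\X|\,B^{2}.
  \end{aligned}
  \end{equation}
  In the last step we projected onto $\Psi_{0}$. Finally,
  $\eps_{z}\eps_{z'}C(Z,Z')=|C(Z,Z')|$ by \eqref{g3}, so that \eqref{g4} yields
  \begin{equation}\label{s3}
    \int\d X\,\d Y\,\|\Phi(h_{XY})\|^{2}
    =|\X|\,B^{2}\Big(1+U\int\d X\,|C(X,0)|\,\gamma(X)^{2}\Big).
  \end{equation}
  The square of \eqref{s2} is at most the product of \eqref{s1} and \eqref{s3}.
  This is \eqref{stoner}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stoner}]
  By \eqref{g3}, the sign of $C((x,\tau),0)$ does not depend on $\tau$. So
  $\int_{0}^{\beta}\d\tau\,|C((x,\tau),0)|$ is the modulus of the Duhamel scalar
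  product of $m_{x}$ and $m_{0}$, which is at most $\chi_{\loc}$. Therefore
  \[
    S:=\int\d X\,|C(X,0)|\,\gamma(X)^{2}
    \le(2r+1)^{d}\chi_{\loc}+2\chi\sup_{|x|>r,\,\tau}\gamma(x,\tau)^{2}
  \]
  for every $r\ge0$. Suppose that $\chi/B$ is bounded along a subsequence. Then
  the assumptions give $1+US=\oh(B)$ along it, and \eqref{stoner} implies
  $\chi/B\ge UB/(1+US)\to\infty$, a contradiction.
\end{proof}

%
\section{Proof of Lemma \ref{lem:gram}}\label{sec:gram}

The operators $c_{x}$ and $b_{x}$ form two anticommuting species of fermions.
With $\nu_{x}^{c}:=c_{x}^{*}c_{x}-\frac12$ and
$\nu_{x}^{b}:=b_{x}^{*}b_{x}-\frac12$ we have, as in \cite{Lie89},
\begin{equation}\label{shiba}
  H=H_{0}^{c}+H_{0}^{b}-U\sum_{x}\nu_{x}^{c}\nu_{x}^{b},\qquad
  m_{x}=\nu_{x}^{c}+\nu_{x}^{b}.
\end{equation}
Here $H_{0}^{c}$ and $H_{0}^{b}$ are two copies of the spinless hopping operator
$H_{0}:=-\sum_{|x-y|=1}c_{x}^{*}c_{y}$.

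Let $F$ be an even monomial in the symbols $c(X)$, $c^{*}(X)$ and $\nu(X)$, where
$\nu$ counts as even. We write $F^{c}$ and $F^{b}$ for the corresponding
monomials in the two species, evolved with $H$. We also define
\[
  t(F):=\tr\big(\e^{-\beta H_{0}}\,\T F\big)
\]
on the Fock space of one species, where now the time evolution is generated by
$H_{0}$. The number $t(F)$ is real, because all matrices involved are real in the
occupation number basis. Its modulus is at most
$2^{|\Lambda_{L}|}\e^{\beta\|H_{0}\|}$. The trace of a product of even operators
of the two species factorises. Thus the Dyson series in the interaction in
\eqref{shiba} reads
\begin{multline}\label{dyson}
  \ZZ\,\langle\T\,F_{1}^{c}F_{2}^{b}\rangle
  =\sum_{n=0}^{\infty}\frac{U^{n}}{n!}\int_{\X^{n}}\d Z_{1}\cdots\d Z_{n}\\
  \times t\big(F_{1}\,\nu(Z_{1})\cdots\nu(Z_{n})\big)\,
  t\big(F_{2}\,\nu(Z_{1})\cdots\nu(Z_{n})\big).
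\end{multline}

As our Hilbert space we take the bosonic Fock space over $L^{2}(\X)$. Let
$\Psi_{F}$ be the vector with the symmetric $n$-particle components
\[
  \Psi_{F}^{(n)}(Z_{1},\dots,Z_{n})
  :=\Big(\frac{U^{n}}{n!\,\ZZ}\Big)^{1/2}\,
  t\big(F\,\nu(Z_{1})\cdots\nu(Z_{n})\big).
\]
It lies in the domain of every power of the number operator, and \eqref{dyson}
becomes
\begin{equation}\label{gram}
  (\Psi_{F_{1}},\Psi_{F_{2}})=\langle\T\,F_{1}^{c}F_{2}^{b}\rangle .
\end{equation}
We denote by $\Psi_{0}$ the vector that belongs to the empty monomial, and we put
$\Psi(X,Y):=\Psi_{c(X)c^{*}(Y)}$. Then $\|\Psi_{0}\|=1$, and \eqref{g1} and
\eqref{g2} are special cases of \eqref{gram}.

Let $a(h)$ be the bosonic annihilation operator. For real $h$ we abbreviate
$\nu(h):=\int\d Z\,h(Z)\nu(Z)$, and similarly $m(h)$. The definition of
$\Psi_{F}$ shows that $a(h)\Psi_{F}=\sqrt U\,\Psi_{F\nu(h)}$. We set
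\[
  \Phi(h):=\big(a(h)+a(h)^{*}\big)\Psi_{0}.
\]
In the Gaussian picture of Fock space, $a(h)+a(h)^{*}$ is the
Hubbard--Stratonovich field. From \eqref{gram} and \eqref{shiba} we get
\begin{equation}\label{field}
  \big(\Psi_{F},\Phi(h)\big)
  =\sqrt U\,\big\langle\T\,F^{c}\big(\nu^{b}(h)+\nu^{c}(h)\big)\big\rangle
  =\sqrt U\,\langle\T\,F^{c}\,m(h)\rangle .
\end{equation}
In particular, $\Phi(h)$ is orthogonal to $\Psi_{0}$, because
$\langle m_{x}\rangle=0$ by the spin flip symmetry. The canonical commutation
relations yield
\begin{align*}
  \|\Phi(h)\|^{2}
  &=\|h\|_{2}^{2}+\big(a(h)^{2}\Psi_{0},\Psi_{0}\big)+2\|a(h)\Psi_{0}\|^{2}
    +\big(\Psi_{0},a(h)^{2}\Psi_{0}\big)\\
  &=\|h\|_{2}^{2}+U\big\langle\T\big(\nu^{c}(h)+\nu^{b}(h)\big)^{2}\big\rangle ,
\end{align*}
which is \eqref{g4}.

It remains to use the invariance under spin rotations. Let
\[
  s_{x}^{+}:=c_{x\up}^{*}c_{x\dn}=\eps_{x}c_{x}^{*}b_{x}^{*},\qquad
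  s_{x}^{-}:=(s_{x}^{+})^{*}=\eps_{x}b_{x}c_{x},\qquad
  S^{-}:=\sum_{x}s_{x}^{-}.
\]
Since $S^{-}$ commutes with $H$, every commutator with $S^{-}$ has expectation
zero. We record that
\[
  [S^{-},c_{x}]=0,\quad [S^{-},c_{x}^{*}]=\eps_{x}b_{x},\quad
  [S^{-},s_{x}^{+}]=-m_{x},\quad [S^{-},m_{x}]=2s_{x}^{-}.
\]
The commutator with $\T\,m(X)s^{+}(Y)$ gives
\[
  C(X,Y)=2\langle\T\,s^{-}(X)s^{+}(Y)\rangle
  =2\eps_{x}\eps_{y}\langle\T\,c(X)c^{*}(Y)b(X)b^{*}(Y)\rangle ,
\]
and \eqref{g3} follows from \eqref{g2}. The commutator with
$\T\,c(X)c^{*}(Y)s^{+}(Z)$ gives
\begin{align*}
  \langle\T\,c(X)c^{*}(Y)\,m(Z)\rangle
  &=\eps_{y}\eps_{z}\,\langle\T\,c(X)b(Y)c^{*}(Z)b^{*}(Z)\rangle\\
  &=-\eps_{y}\eps_{z}\,\big(\Psi(X,Z),\Psi(Y,Z)\big).
\end{align*}
The equal times in these expressions belong to different species, so they cause
no ambiguity. Inserting the last identity into \eqref{field}, we obtain
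\eqref{g5}. \qed

%
\section{Proof of Lemma \ref{lem:LR}}\label{sec:LR}

We use a smooth cut-off in real time, in the spirit of the clustering theorem of
Hastings and Koma \cite{HK06}. Let $\alpha_{t}(O):=\e^{\i tH}O\e^{-\i tH}$. The
Lieb--Robinson bound for lattice fermions \cite{LR72,NSY18} provides constants
$K_{0}$ and $v\ge1$ such that
\begin{equation}\label{LR}
  \|[\alpha_{t}(m_{x}),m_{0}]\|\le K_{0}\,\e^{-|x|}\big(\e^{v|t|}-1\big)
\end{equation}
for all $x\ne0$, $t\in\R$ and $L$. They do not depend on $U$. To see this, pass
to the interaction picture with respect to the on-site terms, which commute with
every $m_{x}$, and apply the bound to the resulting time-dependent hopping.

By the spectral theorem there is a measure $\mu_{L,x}$ on $[0,\infty[$ with
\[
  \langle m_{x}(\tau)m_{0}\rangle=\int\e^{-\tau E}\,\d\mu_{L,x}(E),\qquad
  \langle\alpha_{t}(m_{x})m_{0}\rangle=\int\e^{-\i tE}\,\d\mu_{L,x}(E).
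\]
It is real, because $H$ and $m_{x}$ are real matrices. Its total variation
measure is at most $\mu_{L}$ by the Cauchy--Schwarz inequality and translation
invariance.

Set $\rho:=|x|/(2v)$. Then $r\le(2+2v)\max\{1,\tau,\rho\}$. If the maximum equals
$1$, the claim follows from $|\langle m_{x}(\tau)m_{0}\rangle|\le1$. If it equals
$\tau$, the claim follows from $\e^{-\tau E}\le K(1+rE)^{-3}$. So we may assume
that $\rho\ge1$ and $\tau\le\rho$, whence $r\le(2+2v)\rho$.

Fix a smooth function $\vartheta:[0,\infty[\to[0,1]$ which equals one on
$[0,\frac12]$ and vanishes on $[1,\infty[$, and define
\[
  \varphi(E):=\frac2\pi\int_{0}^{\rho}\!\d t\;
  \frac{t\,\vartheta(t/\rho)}{t^{2}+\tau^{2}}\,\sin(tE).
\]
We have
$\langle[\alpha_{t}(m_{x}),m_{0}]\rangle=-2\i\int\sin(tE)\,\d\mu_{L,x}(E)$. For
$0\le t\le\rho$, the right-hand side of \eqref{LR} is at most
$K_{0}vt\,\e^{-|x|/2}$. Consequently,
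\begin{equation}\label{inner}
  \Big|\int\varphi\,\d\mu_{L,x}\Big|
  \le\frac{K_{0}v}{\pi}\,\rho\,\e^{-|x|/2}\le K\e^{-\kappa r}.
\end{equation}

To finish the proof, we show that
\begin{equation}\label{outer}
  |\e^{-\tau E}-\varphi(E)|\le K(1+\rho E)^{-3}\qquad\text{for all }E\ge0 .
\end{equation}
For $\rho E\le1$ this is clear from $|\varphi(E)|\le\rho E$. For $\rho E>1$ we
use the improper integral
$\e^{-\tau E}=\frac2\pi\int_{0}^{\infty}\d t\,t\sin(tE)/(t^{2}+\tau^{2})$ to
write
\[
  \e^{-\tau E}-\varphi(E)=\frac2\pi\int_{0}^{\infty}\!\d s\,\psi(s)\sin(\rho Es),
  \qquad \psi(s):=\frac{s\,(1-\vartheta(s))}{s^{2}+(\tau/\rho)^{2}} .
\]
The function $\psi$ vanishes near zero, and it tends to zero at infinity together
with its derivatives. Moreover, $\|\psi'''\|_{1}$ is bounded uniformly in
$\tau/\rho\in[0,1]$. Three integrations by parts prove \eqref{outer}. Integrating
\eqref{outer} against $\mu_{L}$ and adding \eqref{inner}, we get \eqref{LRbound}.
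\qed

%
\appendix
\section*{Appendix. Relation to the self-energy}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}

Quasi-particles are usually defined in terms of the Green function at imaginary
frequencies,
\[
  \widehat G(k,\omega):=\int\frac{A^{+}(k,\d E)}{E-\i\omega}
  -\int\frac{A^{-}(k,\d E)}{E+\i\omega},\qquad\omega\in\R\setminus\{0\}.
\]
Here we check that this definition is covered by Corollary~\ref{cor:FL}.

\begin{proposition}\label{prop:selfenergy}
  Let $\alpha\in{]0,1[}$ and $M,\zeta_{1},p_{1}>0$. Suppose that for a.e.\ $k$
  with $k_{1}\in J$ and $0<p<p_{1}$ there are $\zeta(k)\in[\zeta_{1},1]$ and
  $\xi(k)\in{]0,Mp]}$ such that
  \begin{equation}\label{pole2}
    \Big|\widehat G(k,\omega)-\frac{\zeta(k)}{\xi(k)-\i\omega}\Big|
    \le M|\omega|^{\alpha-1}\qquad\text{for all }\omega\ne0 .
  \end{equation}
  Then \ref{FL1} holds with the same exponent $\alpha$.
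\end{proposition}

\begin{proof}
  We fix $k$ and suppress it in the notation. For $\omega>0$ we have
  \[
    (A^{+}+A^{-})([0,\omega])\le2\omega\operatorname{Im}\widehat G(\omega)
    \le2M\omega^{\alpha}+2\omega/\xi .
  \]
  Hence $A^{\pm}$ have no atom at zero, and $\ln E$ is integrable near zero with
  respect to them. This justifies Fubini's theorem in the following application
  of Parseval's identity. Let $g(\tau):=G^{+}(\tau)-\zeta\e^{-\xi\tau}$ for
  $\tau>0$ and $g(\tau):=-G^{-}(-\tau)$ for $\tau<0$. For
  $\varphi\in C_{c}^{\infty}(\R)$ with Fourier transform
  $\widehat\varphi(\omega):=\int\d s\,\varphi(s)\e^{-\i\omega s}$ and for $T>0$,
  \[
    \int\d s\,\varphi(s)\,g(Ts)
    =\int\frac{\d\omega}{2\pi}\,\widehat\varphi(T\omega)
    \Big(\widehat G(\omega)-\frac{\zeta}{\xi-\i\omega}\Big).
  \]
  By \eqref{pole2}, the modulus of the right-hand side is at most
  $M'T^{-\alpha}$, where $M'$ depends only on $M$, $\alpha$ and $\varphi$. We take
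  $\varphi\ge0$ with integral one, supported first in $[-1,-\frac12]$ and then in
  $[1,2]$. As $G^{\pm}$ are non-increasing, we obtain
  \[
    G^{-}(T)\le M'T^{-\alpha},\qquad
    G^{+}(T)\ge\zeta\e^{-2\xi T}-M'T^{-\alpha}.
  \]
  For $T=4/p$ and small $p$, the last expression is at least
  $\frac12\zeta_{1}\e^{-8M}$.
\end{proof}

\noindent
In terms of the self-energy, the standard assumption is that $\xi(k)$ is
comparable to $p$ and that
\[
  \widehat G(k,\omega)^{-1}=\frac{\xi(k)-\i\omega}{\zeta(k)}
  +\Oh\big((|\omega|+p)^{1+\alpha}\big)
\]
for small $|\omega|+p$. This gives \eqref{pole2} for small $|\omega|$ and $p$.
For $|\omega|$ bounded away from zero, \eqref{pole2} holds in any case, since both
terms on its left-hand side are at most $1/|\omega|$ in modulus. The damping rate
of order $\omega^{2}\ln(1/|\omega|)$ of a two-dimensional Fermi liquid
corresponds to any $\alpha<1$.

\end{document}
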